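\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\providecommand\llb{\llbracket}
\providecommand\rrb{\rrbracket}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}

\begin{document}
\title[On the atoms of numerical power monoids]{On the atoms of numerical power monoids:\\ a sharp threshold and unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite subsets of a numerical monoid $H$ that contain $0$ form a monoid $\mathcal P_{\fin,0}(H)$ under setwise addition. By work of Shitov and of Bienvenu and Geroldinger, almost all of its elements are atoms, that is, they are not non-trivial sumsets.

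We determine the cardinalities for which atoms are typical. Among the sets obtained from $H \cap \llb 0,n \rrb$ by deleting $h$ non-zero elements, the proportion of atoms jumps from $0$ to $1$ at $h \sim (\log 2)^2\, n/\log n$. Below this threshold, and down to $h$ of order $\log n$, the proportion is $\exp(-\Theta(\log^2(n/h)))$. We then use H\aa stad's switching lemma to prove that, for large $n$, the number of $k$-element atoms with maximum at most $n$ is unimodal in $k$, across the threshold, apart from at most the last $n^{2/3+o(1)}$ values of $k$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $H$ be a \evid{numerical monoid}, by which we mean an additive submonoid of the non-negative integers $\mathbb N$ with finite complement. The finite subsets of $H$ containing $0$ are closed under the formation of \evid{sumsets}
\[
A+B := \{a+b : a \in A,\ b \in B\}.
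\]
They make up a commutative monoid $\mathcal P_{\fin,0}(H)$, known as the \evid{reduced finitary power monoid} of $H$. An \evid{atom} of this monoid is an element $S \ne \{0\}$ such that $S = A+B$ forces $A = \{0\}$ or $B = \{0\}$.

Power semigroups go back to Tamura and Shafer \cite{TS}, and the study of their arithmetic to Fan and Tringali \cite{FT}. The symmetries of $\mathcal P_{\fin,0}(H)$ are by now understood. Tringali and Yan showed that this monoid determines $H$ \cite{TY1}, and that it has exactly two automorphisms when $H = \mathbb N$ \cite{TY2}; the latter fact had been found earlier by Byrd et al., see \cite[Section~1]{BT}. Bhowmik and Tringali \cite{BT} then proved that it has no non-trivial automorphism when $H \ne \mathbb N$. For wider classes of monoids, see Rago \cite{Rago} and Peng and Deng \cite{PD}.

The proof in \cite{BT} rests on the invariance of two parameters of a set, its maximum and its cardinality. Much less is known about how the atoms, which form the unique minimal generating set of $\mathcal P_{\fin,0}(H)$, are distributed with respect to these parameters. Let $\alpha_{n,k}$ be the number of $k$-element atoms with maximum at most $n$. Put $N := |H \cap \llb 1,n \rrb|$, so that $N = n - O(1)$, and define
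\[
\pi_n(h) := \alpha_{n,\,N+1-h}\Big/\binom{N}{h},
\qquad\text{for } h \in \llb 0,N \rrb.
\]
Thus $\pi_n(h)$ is the proportion of atoms among the sets obtained from $H \cap \llb 0,n \rrb$ by deleting $h$ non-zero elements. Our first result shows that this proportion undergoes a phase transition, locates the transition, and gives the rate of decay beyond it. All logarithms are natural.

\begin{theorem}
\label{thm:threshold}
Let $H$ be a numerical monoid and $0 < \varepsilon < 1$. There are positive constants $C$ and $\gamma$ such that the following hold for all large $n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(1+\varepsilon)(\log 2)^2\, n/\log n \le h < N$, then $\pi_n(h) \ge 1 - Cn^{-1/4}$.
\item If $C\log n \le h \le (1-\varepsilon)(\log 2)^2\, n/\log n$, then
\[
\exp\bigl(-C\log^2(n/h)\bigr) \le \pi_n(h) \le \exp\bigl(-\gamma\log^2(n/h)\bigr).
\]
The upper bound also holds for $1 \le h < C\log n$.
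\end{enumerate}
\end{theorem}

For $H = \mathbb N$, the numbers $\alpha_{n,k}$ were introduced by Aggarwal, Gotti, and Lu \cite{AGL}, following questions of Geroldinger and Tringali. They obtained bounds and asymptotic estimates, and showed that the sequence $(\alpha_{n,k})_k$ is ``almost unimodal''. To our knowledge, it is open whether it is unimodal. Theorem~\ref{thm:threshold} shows that the approximation of $\alpha_{n,k}$ by a binomial coefficient fails for about the last $(\log 2)^2\, n/\log n$ terms. Our second result establishes unimodality far into that range.

\begin{theorem}
\label{thm:unimodal}
Let $H$ be a numerical monoid. For all large $n$, we have
\begin{align*}
\alpha_{n,k} &< \alpha_{n,k+1}, &&\text{for } 1 \le k \le \lfloor N/2 \rfloor,\\
\alpha_{n,k} &> \alpha_{n,k+1}, &&\text{for } \lceil N/2 \rceil + 1 \le k \le N - n^{2/3}\log^3 n.
\end{align*}
Moreover, there is a constant $C$, depending only on $H$, such that $\alpha_{n,k} > \alpha_{n,k'}$ whenever $k \ge \lceil N/2 \rceil + 1$ and $k + C\log n \le k' \le N+1$.
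\end{theorem}

This does not settle the unimodality problem in full: among the last $n^{2/3}\log^3 n$ terms, we only compare terms that are at least $C\log n$ places apart. Both theorems are proved in Section~\ref{sec:proofs}.

There are three main ingredients. First, with overwhelming probability, every decomposition of a random set with enough holes has a small summand (Proposition~\ref{prop:small-summand}). Second, below the threshold a random set is divisible by a Sidon set of size $O(\log n)$ that is adapted to its two ends (Lemma~\ref{lem:below}). Third, having no small divisor is a property computed by a Boolean circuit of depth three. The switching lemma then allows us to compare $\pi_n(h)$ with $\pi_n(h+1)$ up to a constant factor (Proposition~\ref{prop:adjacent}), although we know neither quantity to anything like that precision.

As for earlier work on the density of atoms, Wirsing \cite{Wir} proved that almost all infinite subsets of $\mathbb N$ are additively irreducible. The finite analogue was conjectured by Kim and Roush \cite{KR} in the language of Boolean polynomials and proved by Shitov \cite{Shi}. Bienvenu and Geroldinger \cite[Section~6]{BG} extended it to numerical monoids and improved the error term. At the opposite extreme, Baily et al.~\cite{Baily} showed that the least number of elements to be removed from $\llb 0,n \rrb$ in order to leave an irreducible set has order $\log n$. Hence the lower bound in Theorem~\ref{thm:threshold}(ii) has the optimal range, up to the value of $C$.

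Several ideas are borrowed from elsewhere. Treating decompositions with a small summand separately is standard in the enumeration of sumsets; see Alon, Granville, and Ubis \cite{AGU}. The constant $(\log 2)^2$ comes from the optimization that governs Bloom filters \cite{Bloom}, and our use of a correlation inequality in Lemma~\ref{lem:above} parallels Aldridge's argument for ``disguised'' items in group testing \cite{Ald}. Finally, Proposition~\ref{prop:adjacent} is a multiplicative variant of the classical argument that small circuits of bounded depth cannot count \cite{Has}.

Two problems remain. One is to treat the terms left out of Theorem~\ref{thm:unimodal}. The exponent $2/3$ is the limit of both Propositions~\ref{prop:small-summand} and~\ref{prop:adjacent}, so a different idea seems necessary. The other is to decide whether $\log \pi_n(h)/\log^2(n/h)$ has a limit when, say, $h = \lfloor \sqrt n \rfloor$.

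\section{Preliminaries}
\label{sec:prelim}

This section sets up the probabilistic model and proves two general results about it.

\subsection{Generalities}
For real $a$ and $b$, we write $\llb a,b \rrb$ for the set of integers $x$ with $a \le x \le b$. The monoid $H$ is fixed, and $c$ is its \evid{conductor}, the least non-negative integer such that $H$ contains all integers $x \ge c$. The integer $n$ is always large in terms of $H$ and, where it appears, $\varepsilon$. Implied constants may depend on these two data only.

Put $V := H \cap \llb 1,n \rrb$, so that $|V| = N$. With a set $T \subseteq V$ of \evid{holes} we associate
\[
S := \{0\} \cup (V \setminus T) \in \mathcal P_{\fin,0}(H).
\]
Given $h \in \llb 1,N-1 \rrb$, we use the abbreviations
\[
q := h/N, \qquad p := 1-q, \qquad u := 1/q, \qquad k := N+1-h.
\]
We also set $\kappa := (\log 2)^{-2} = 2.08\ldots$ Under the measure $\PP_h$, the set $T$ is a uniformly random $h$-element subset of $V$. Thus $|S| = k$ and $\pi_n(h) = \PP_h(S \text{ is an atom})$. Under the measure $\QQ_q$, each element of $V$ belongs to $T$ independently with probability $q$. An event is \evid{increasing} if it is preserved when $T$ is enlarged.

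A set $D \subseteq \mathbb Z$ is a \evid{Sidon set} if every non-zero integer has at most one representation as a difference of two elements of $D$. If $D$ is a Sidon set with $j$ elements, then so is $D \cup \{x\}$ a Sidon set, provided that $x \notin D+D-D$ and $2x \notin D+D$. These conditions exclude at most $2j^3$ integers $x$. We refer to this observation as \evid{greedy extension}.

\subsection{Preparations}
If $S = A+B$ with $A,B \in \mathcal P_{\fin,0}(\mathbb N)$, then $A$ and $B$ are contained in $S$, and hence in $H$. So we may speak of the divisors of $S$ without specifying the ambient power monoid.

\begin{lemma}
\label{lem:criterion}
A set $A \in \mathcal P_{\fin,0}(\mathbb N)$ divides $S$ if and only if for every $y \in S$ there is $a \in A$ with $y-a+A \subseteq S$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, the condition says that $S = A+B$, where $B := \{b \in \mathbb Z : b+A \subseteq S\}$. Here $B \subseteq S$ because $0 \in A$, and then $0 \in B$ because $0 \in A+B$.
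\end{proof}

The following standard comparisons hold for any ground set $V$ with $N$ elements.

\begin{lemma}
\label{lem:transfer}
Let $0 < h < N$ and $q = h/N$, and let $\mathcal E$ be an event.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\PP_h(\mathcal E) \le (N+1)\,\QQ_q(\mathcal E)$.
\item If $\mathcal E$ is increasing, then $\PP_h(\mathcal E) \le 2\,\QQ_q(\mathcal E)$.
\item If $\mathcal E$ is determined by $T \cap W$ for some $W \subseteq V$ with $|W| \le N/2$, then $\PP_h(\mathcal E) = O(\QQ_q(\mathcal E))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $\PP_h$ is $\QQ_q$ conditioned on $|T| = h$. Under $\QQ_q$, the variable $|T|$ is binomial with integer mean $h$, so $h$ is both a mode and a median \cite{KB}. The first fact gives (i). The second gives (ii), since $\PP_j(\mathcal E)$ is non-decreasing in $j$ for an increasing event $\mathcal E$. For (iii), Stirling's formula shows that $\QQ_q(|T| = h)$ has order $(Npq)^{-1/2}$, while $\QQ_q(|T \setminus W| = j) = O((Npq)^{-1/2})$ uniformly in $j$. It remains to condition on $T \cap W$.
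\end{proof}

\begin{proposition}
\label{prop:small-summand}
Let $0 < h < N$ and $\sigma = \sigma(h) := \lceil 2u\log n \rceil$, and assume that $k \ge 100\,\sigma^3$. With $\PP_h$-probability at least $1 - n^{-\sigma}$, every decomposition $S = A+B$ in $\mathcal P_{\fin,0}(H)$ satisfies $\min(|A|,|B|) < 5\sigma$.
\end{proposition}

\begin{proof}
We first show that, with probability at least $1-n^{-\sigma}$,
\begin{equation}
\label{eq:sparse}
|X+Y| \le \sigma(|X|+|Y|),
\qquad\text{for all } X,Y \subseteq \llb 0,n \rrb \text{ with } X+Y \subseteq S.
\end{equation}
A given non-empty set $U$ lies in $S$ with probability at most $p^{|U|-1} \le e^{-q(|U|-1)}$. If $|X| = i$, $|Y| = j$, and $|X+Y| > \sigma(i+j)$, then $ij > \sigma(i+j)$, and so $i,j > \sigma$. Since $e^{-q\sigma} \le n^{-2}$, the probability that Eq.~\eqref{eq:sparse} fails is at most
\[
\sum_{i,j > \sigma} (n+1)^{i+j} e^{-q\sigma(i+j)}
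\le \Bigl(\sum_{i > \sigma} (2/n)^i\Bigr)^2 \le n^{-\sigma}.
\]

Now assume Eq.~\eqref{eq:sparse}, put $s := 5\sigma$, and suppose that $S = A+B$ with $s \le |A| \le |B|$. Then $k \le 2\sigma|B|$, whence $|B| \ge 50\sigma^2 = 2s^2$. Fix an $s$-element subset $X$ of $A$. For any set $U \subseteq \mathbb Z$ with $|U| < s^2$, we have
\[
\sum_{b \in \mathbb Z} |(b+X) \cap U| = s\,|U| < s^3,
\]
so some $b \in B$ satisfies $|(b+X) \cap U| \le s/2$. We can therefore choose $b_1,\ldots,b_s \in B$ in turn so that each $b_i+X$ has at least $s/2$ elements outside the preceding translates. For $Y := \{b_1,\ldots,b_s\}$, we get $X+Y \subseteq S$ and $|X+Y| \ge s^2/2 > 2\sigma s$. This contradicts Eq.~\eqref{eq:sparse}.
\end{proof}

For the next result we need some notions from circuit complexity. A \evid{literal} is a Boolean variable or its negation. A \evid{DNF of width $w$} is a disjunction of any number of conjunctions, each involving at most $w$ literals, and a \evid{CNF of width $w$} is defined dually. A function computed by a decision tree of depth at most $w$ has both forms. A \evid{$\delta$-random restriction} leaves each variable free with probability $\delta$ and otherwise fixes it to a uniformly random bit, all choices being independent. We use H\aa stad's switching lemma \cite{Has} in the form given in \cite[Section~4.4]{OD}.

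\begin{lemma}
\label{lem:switching}
Let $f$ be a DNF or a CNF of width $w$, let $\delta \le 1/5$, and let $d \in \mathbb N$. The probability that a $\delta$-random restriction of $f$ has no decision tree of depth less than $d$ is at most $(5\delta w)^d$.
\end{lemma}

We regard events as Boolean functions of the variables ``$x \in T$'' with $x \in V$, and we set
\[
\eta := \exp(-\log^3 n).
\]

\begin{proposition}
\label{prop:adjacent}
Let $h$ and $K$ be integers with $K \ge \log^2 n$ and $K^2\log^6 n \le h < N/2$. If $\mathcal E$ is the intersection of at most $n^K$ events, each a DNF of width $K$, then
\[
\PP_h(\mathcal E) \le 2\,\PP_{h+1}(\mathcal E) + 8n\eta.
\]
\end{proposition}

\begin{proof}
Fix a set $Z \subseteq V$ with $|Z| = 2h+1$, and let $T$ be uniformly distributed over all subsets of $Z$. We reveal the variables indexed by $Z$ in stages.

First, apply a $1/(10K)$-random restriction, and put $w := \lceil 3K\log n \rceil$. By Lemma~\ref{lem:switching}, all the given DNFs acquire decision trees of depth less than $w$, except with probability at most $n^K2^{-w} \le n^{-K} \le \eta$. When they do, $\mathcal E$ becomes a CNF of width $w$.

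Second, apply a $1/(10w)$-random restriction to the free variables. By Lemma~\ref{lem:switching} again, this CNF acquires a decision tree of depth less than $\lceil 2\log^3 n \rceil$, except with probability at most $\eta$. The number of variables that are still free is binomial, with mean
\[
\frac{2h+1}{100Kw} \ge \frac{\log^5 n}{200}.
\]
By Chernoff's bound, it is at least $2\log^4 n$, except with probability at most $\eta$.

Third, if none of these exceptions has occurred, run the decision tree, answering its queries with uniformly random bits.

We obtain a random subcube $\mathcal C$ such that $T$, given $\mathcal C$, is uniform on $\mathcal C$. With probability at least $1-3\eta$, the indicator of $\mathcal E$ is constant on $\mathcal C$ and the dimension $d$ of $\mathcal C$ is at least $\log^4 n$. For such a subcube there is an integer $j$ with
\[
\Pr(|T| = h \mid \mathcal C) = \binom{d}{j}2^{-d}
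\quad\text{and}\quad
\Pr(|T| = h+1 \mid \mathcal C) = \binom{d}{j+1}2^{-d}.
\]
If $j \le 3d/5$, the first number is at most twice the second. If $j > 3d/5$, the first is at most $e^{-d/50} \le \eta$ by Hoeffding's inequality. Averaging over $\mathcal C$ gives
\[
\Pr(\mathcal E \text{ and } |T| = h) \le 2\Pr(\mathcal E \text{ and } |T| = h+1) + 4\eta.
\]
As $|Z| = 2h+1$, the events $|T| = h$ and $|T| = h+1$ have the same probability, which is at least $1/(2n)$. Consequently,
\[
\Pr(\mathcal E \mid |T| = h) \le 2\Pr(\mathcal E \mid |T| = h+1) + 8n\eta.
\]
Averaging over all choices of $Z$ turns the two conditional measures into $\PP_h$ and $\PP_{h+1}$.
\end{proof}

\section{Focus on the density of atoms}
\label{sec:density}

We now prove the three estimates behind Theorem~\ref{thm:threshold}. In terms of the mean spacing $u$ between holes, the threshold lies at $u = \kappa\log n$. We start on the side where atoms are typical.

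\begin{lemma}
\label{lem:above}
Let $0 < \varepsilon < 1$ and $0 < h < N$, and assume that $u \le (1-\varepsilon)\kappa\log n$. Then $\pi_n(h) \ge 1-n^{-2}$ if $k \ge n^{1/4}$, and $\pi_n(h) \ge 1 - O(n^{-1/4})$ otherwise.
\end{lemma}

\begin{proof}
Note that $k \ge 2$. If $S$ is not an atom, it contains positive integers $a$, $b$, and $a+b$, where possibly $a = b$. This has probability at most $Np^2 + N^2p^3 \le 2k^3/N$, which settles the case $k < n^{1/4}$.

Let $k \ge n^{1/4}$. Since $\sigma = O(\log^2 n)$, Proposition~\ref{prop:small-summand} applies, and it remains to rule out small divisors. Fix a set $A \subseteq \llb 0,n \rrb$ with $0 \in A$ and $2 \le r := |A| < 5\sigma$. We work under $\QQ_q$.

For $y \in V \setminus (A-A)$, let $\mathcal E_y$ be the event that $y \in S$ and
\begin{equation}
\label{eq:uncovered}
(y-a+A) \setminus \{y\} \not\subseteq S,
\qquad\text{for every } a \in A.
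\end{equation}
By Lemma~\ref{lem:criterion}, $A$ does not divide $S$ if some $\mathcal E_y$ occurs. Each set on the left of Eq.~\eqref{eq:uncovered} consists of $r-1$ non-zero integers. So each of the $r$ conditions is an increasing event of probability at least $1-p^{r-1}$, and none of them involves the point $y$. By Harris's inequality \cite{Har}, increasing events are positively correlated under a product measure. Hence
\[
\QQ_q(\mathcal E_y) \ge p\,(1-p^{r-1})^r.
\]

For $0 < x < 1$, we have $\log x \cdot \log(1-x) \le (\log 2)^2 = 1/\kappa$. Indeed, the left-hand side has derivative $\psi(1-x)-\psi(x)$, where $\psi(t) := (\log t)/(1-t)$ is increasing, so it is largest at $x = 1/2$. Taking $x = p^{r-1}$, and using $1-x \ge q$ and $\log(1/p) \ge q$, we find that
\[
(1-p^{r-1})^r = (1-x)\exp\Bigl(-\frac{\log x \cdot \log(1-x)}{\log(1/p)}\Bigr) \ge q\,e^{-u/\kappa}.
\]
If $p \ge 1/2$, this gives $n\,\QQ_q(\mathcal E_y) \ge qn^{\varepsilon}/2$. If $p < 1/2$, then $u < 2$, and it gives $n\,\QQ_q(\mathcal E_y) \ge np/6 \ge (k-1)/6$.

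The event $\mathcal E_y$ is determined by the holes in $y+A-A$. A greedy choice yields at least $(N-r^2)/r^4 \ge n/(2r^4)$ points $y$ for which these sets are pairwise disjoint, and the corresponding events are independent. Since $r$ and $1/q$ are both $O(\log^2 n)$, it follows that
\[
\QQ_q(A \text{ divides } S) \le \exp(-n^{\varepsilon/5}).
\]
There are at most $n^{5\sigma}$ choices of $A$. By Proposition~\ref{prop:small-summand} and Lemma~\ref{lem:transfer}(i), we conclude that
\[
1-\pi_n(h) \le n^{-\sigma} + (N+1)\,n^{5\sigma}\exp(-n^{\varepsilon/5}) \le n^{-2}. \qedhere
\]
\end{proof}

For a Sidon set $A$, the conditions in Eq.~\eqref{eq:uncovered} are independent, so the use of Harris's inequality loses nothing. This suggests where to look for divisors on the other side of the threshold. The difficulty lies near $0$ and $n$, where a point belongs to few translates of $A$ inside $\llb 0,n \rrb$. We deal with it by fitting the two ends of $A$ into intervals free of holes.

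\begin{lemma}
\label{lem:below}
For $0 < \varepsilon < 1$, there is $\gamma > 0$ such that $\pi_n(h) \le \exp(-\gamma\log^2 u)$ whenever $h \ge 1$ and $u \ge (1+\varepsilon)\kappa\log n$.
\end{lemma}

\begin{proof}
Note that $\log n \le u \le n$. Call a quantity \emph{negligible} if it is at most $\exp(-\gamma\log^2 u)$ for some constant $\gamma > 0$. A sum of $u^{O(1)}$ uniformly negligible quantities is negligible.

\smallskip
\textsc{Step 1: The candidate divisors.} Put
\[
d := \Bigl\lceil (1+\varepsilon/2)\frac{\log n}{\log 2} \Bigr\rceil,
\qquad
r := \min\bigl(\lceil \log^2 u \rceil, \lfloor d/4 \rfloor\bigr),
\qquad
\ell := \lceil u^{1/2} \rceil.
\]
Let $\mathcal L$ be the set of powers of $6$ between $u^{1/4}$ and $u^{1/2}/5$, and let
\[
\mathcal M := \{d^4\ell + 3i\ell : i \in \llb 0, \log u \rrb\}.
\]
Both sets have cardinality of order $\log u$. Every $L \in \mathcal L$ satisfies $c < L \le \ell/5$. As $\log u \le d \le u$ and $d = O(\log n)$, every $m \in \mathcal M$ satisfies $m \le 2d^4\ell \le \min(u^5, n/10)$.

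For each triple $(L,L',m) \in \mathcal L \times \mathcal L \times \mathcal M$, we fix, independently of $T$, a $d$-element Sidon set
\[
D = \{0,m\} \cup D_- \cup D_+ \cup D_0
\]
with the following properties: $D_- \subseteq \llb L,2L \rrb$ and $D_+ \subseteq m - \llb L',2L' \rrb$ have $r$ elements each, while $D_0 \subseteq \llb \ell,m-\ell \rrb$ and any two elements of $D_0$ are more than $\ell$ apart. Such a set exists by greedy extension, starting from $\{0,m\}$. We choose $D_-$ and $D_+$ first, which is possible because $2(2r+2)^3 < u^{1/4}$. We then choose $D_0$, which is possible because $2d^3 + d(2\ell+1) < m-2\ell$.

Say that $a \in D$ is \emph{blocked at} $y$ if $T$ meets $(y-a+D) \setminus \{y\}$. For fixed $y$, these sets are pairwise disjoint, since $D$ is a Sidon set. Under $\QQ_q$, the elements of $D$ are thus blocked at $y$ independently, each with probability at most $\phi := 1-p^{d-1}$. The hypothesis on $u$ gives
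\[
q(d-1) \le \frac{1+\varepsilon/2}{1+\varepsilon}\log 2.
\]
Together with $\log(1/p) = (1+o(1))\,q$ and $\phi \le d/u$, this shows that
\begin{equation}
\label{eq:phi}
2\phi \le 1,
\qquad\text{and}\qquad
2\phi \le u^{-1/2} \ \text{ if } u > \log^3 n.
\end{equation}
Say that $a \in D_0$ is \emph{bad} if $T$ meets $(a + \llb 0,3L \rrb) \cup (n-m+a-\llb 0,3L' \rrb)$. These sets are pairwise disjoint too, so the elements of $D_0$ are bad independently, each with probability at most $2u^{-1/2}$.

\smallskip
\textsc{Step 2: The exceptional events.} Fix $\delta \in (0,1/2)$, depending only on $\varepsilon$, so small that
\begin{equation}
\label{eq:delta}
(e/\delta)^{\delta}\,2^{-(1-\delta)} \le 2^{-(1+\varepsilon/4)/(1+\varepsilon/2)}.
\end{equation}
We claim that each of the following increasing events has negligible $\QQ_q$-probability.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T$ meets $\llb L,5L \rrb$ for all $L \in \mathcal L$, or $T$ meets $n-\llb L',5L' \rrb$ for all $L' \in \mathcal L$.
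\item $T$ meets $\{m,n-m\} + \llb -\ell,\ell \rrb$ for all $m \in \mathcal M$.
\item For some triple, at least $\delta d$ elements of $D_0$ are bad.
\item For some triple and some $y \in \llb 2m,n-m \rrb$, at least $(1-\delta)d$ elements of $D$ are blocked at $y$.
\item For some triple, all elements of $D_-$ are blocked at some point $y \in \llb 3L,2m \rrb$, or all elements of $D_+$ are blocked at some point $y \in \llb n-m,n-3L' \rrb$.
\end{enumerate}

In (a) and (b), $T$ has to meet each of $\Theta(\log u)$ disjoint sets of size $O(u^{1/2})$, which has negligible probability. For the other events we may fix the triple, as there are $O(\log^3 u)$ triples. The probability of (c) is then at most $2^d(2u^{-1/2})^{\delta d}$, which is negligible because $d \ge \log u$. By Eq.~\eqref{eq:delta}, the probability of (d) is at most
\[
n\,(e/\delta)^{\delta d}\phi^{(1-\delta)d} \le n^{-\varepsilon/4}(2\phi)^{(1-\delta)d}.
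\]
The probability of (e) is at most $3u^5\phi^r$. If $u \le \log^3 n$, then $n^{-\varepsilon/4}$ is negligible and $r \ge \log^2 u$. If $u > \log^3 n$, then $d \ge r \ge (\log u)/4$. In either case, Eq.~\eqref{eq:phi} shows that the last two bounds are negligible, and the claim follows.

By Lemma~\ref{lem:transfer}(ii), the union of the five events also has negligible $\PP_h$-probability. So it suffices to show that $S$ is not an atom when none of them occurs.

\smallskip
\textsc{Step 3: The decomposition.} Since (a) and (b) fail, we can choose a triple $(L,L',m)$ such that
\begin{equation}
\label{eq:windows}
\llb L,5L \rrb \cup \bigl(n-\llb L',5L' \rrb\bigr) \cup \bigl(\{m,n-m\}+\llb -\ell,\ell \rrb\bigr) \subseteq S.
\end{equation}
Let $A$ be the corresponding set $D$ with the bad elements of $D_0$ removed. Given $y \in S$, we look for $a \in A$ with $y-a+A \subseteq S$.

If $y \le 3L$, take $a = 0$. Indeed, $y+D_- \subseteq \llb L,5L \rrb$ and $y+(D_+ \cup \{m\}) \subseteq m+\llb -\ell,\ell \rrb$, while $y+(A \cap D_0) \subseteq S$ because $A$ has no bad elements.

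If $y \ge n-3L'$, take $a = m$. Now $y-m+D_+ \subseteq n-\llb L',5L' \rrb$ and $y-m+(D_- \cup \{0\}) \subseteq n-m+\llb -\ell,\ell \rrb$, and again $A$ has no bad elements.

In the remaining cases, we take an element $a \in A$ that is not blocked at $y$. Since (e) fails, there is one in $D_-$ if $3L < y < 2m$, and one in $D_+$ if $n-m < y < n-3L'$. Since (c) and (d) fail, there is one if $2m \le y \le n-m$. In all three cases $c < y-a \le n-m$. Thus $y-a+A$ is a subset of $V$ without holes, and so it lies in $S$.

By Lemma~\ref{lem:criterion}, $A$ divides $S$. Finally, $A \ne \{0\}$, and $A \ne S$ because $\max A = m < \max S$ by Eq.~\eqref{eq:windows}. Hence $S$ is not an atom.
\end{proof}

Event (a) points to the true obstruction. A set can be made into an atom by planting $O(\log u)$ holes, roughly in geometric progression, near one of its ends.

\begin{lemma}
\label{lem:lower}
There is a constant $C$ such that $\pi_n(h) \ge \exp(-C\log^2 u)$ whenever $C\log n \le h \le N/\log n$.
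\end{lemma}

\begin{proof}
Let $\rho := 1.01$, and fix a large integer $s > c$, independent of $n$. By greedy extension, there is a Sidon set $R$ consisting of one integer from each interval $[4s\rho^i,4s\rho^{i+1})$ with $i \in \mathbb N$. Every interval $[x,10x/9)$ with $x \ge 4s$ contains at least five elements of $R$. Set
\[
I := \llb s,2s-1 \rrb,
\qquad
J := V \cap \bigl((\llb 1,4s-1 \rrb \setminus I) \cup (R \cap \llb 1,2u^2 \rrb)\bigr).
\]
Then $|J| = O(\log u)$, so $h \ge 2|J|$ if $C$ is large enough. Let $\mathcal G$ be the event that $J \subseteq T$ and $I \cap T = \emptyset$. We have
\[
\PP_h(\mathcal G) \ge (q/2)^{|J|}(1-sq) \ge \exp(-O(\log^2 u)).
\]
It is therefore enough to prove that, given $\mathcal G$, the set $S$ is an atom with probability $1-o(1)$. Given $\mathcal G$, the set $T' := T \setminus J$ is a uniformly random subset of $V' := V \setminus (I \cup J)$ of size $h-|J|$. Its density $q'$ in $V'$ lies between $q/2$ and $2q$.

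Suppose that $S = A+B$ with $A,B \ne \{0\}$. Let $a$ and $b$ be the least positive elements of $A$ and $B$, labelled so that $b \le a$. Every element of $S$ smaller than $a$ belongs to $B$, and hence
\begin{equation}
\label{eq:start}
a + (S \cap \llb 0,a-1 \rrb) \subseteq S.
\end{equation}
We go through the possible values of $a$.

If $a < 4s$, then $a,b \in I$ and $a+b \in \llb 2s,4s-1 \rrb \subseteq T$, which is absurd. If $4s \le a < 8s$, then $a+I$ contains an element of $R \cap J$, against Eq.~\eqref{eq:start}. If $a > 3n/5$, then Eq.~\eqref{eq:start} forces $S$ to miss $\llb 2n/5,3n/5 \rrb$, which is impossible because $h = o(n)$.

Next, let $8s \le a \le \min(u^2,3n/5)$. The interval $[3a/2,5a/3)$ contains five elements $t$ of $R$, all of them in $J$. As $R$ is a Sidon set, at least four of them satisfy $t-a \notin R$. These four integers $t-a$ lie in $\llb 4s,a-1 \rrb$, hence in $V'$, and Eq.~\eqref{eq:start} requires them to be in $T'$. So the probability that Eq.~\eqref{eq:start} holds for some $a$ in this range is at most $u^2(2q)^4 = o(1)$.

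Finally, let $u^2 < a \le 3n/5$. We can fix $\lceil a/4 \rceil$ disjoint pairs $\{y,y+a\} \subseteq V'$ with $y \in \llb 4s,2a/3 \rrb$. Together, they occupy at most half of $V'$. By Eq.~\eqref{eq:start}, none of them has $y \notin T'$ and $y+a \in T'$. By Lemma~\ref{lem:transfer}(iii), applied to $V'$, this has probability
\[
O\bigl((1-q'(1-q'))^{a/4}\bigr) = O\bigl(e^{-a/(16u)}\bigr).
\]
The sum of these bounds over $a > u^2$ is $O(ue^{-u/16}) = o(1)$, which finishes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:threshold} and~\ref{thm:unimodal}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
In part (i) we have $u \le (1-\varepsilon/2)\kappa\log n$, and Lemma~\ref{lem:above} applies. In part (ii) we have $u \ge (1+\varepsilon)\kappa\log n$ and $\log u = \log(n/h)+o(1)$, because $N = n-O(1)$. The two bounds thus follow from Lemmas~\ref{lem:below} and~\ref{lem:lower}.
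\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unimodal}]
Write $\beta(h) := \alpha_{n,N+1-h} = \binom Nh \pi_n(h)$ and $h_0 := n^{2/3}\log^3 n$. The two displayed inequalities of the theorem amount to
\begin{align}
\beta(h) &> \beta(h+1), \qquad\text{for } N/2 \le h \le N-1, \label{eq:down}\\
\beta(h) &< \beta(h+1), \qquad\text{for } h_0 \le h \le N/2-1. \label{eq:up}
\end{align}

Let $N/2 \le h \le N-1$. The ratio $\binom Nh/\binom N{h+1} = (h+1)/(N-h)$ is at least $1+2/N$, and it is at least $2$ when $N+1-h < n^{1/4}$. Since $\pi_n(h+1) \le 1$, Eq.~\eqref{eq:down} follows from Lemma~\ref{lem:above}.

Next, let $N/\log n \le h \le N/2-1$. Then $\binom N{h+1}/\binom Nh \ge 1+2/N$. As $\kappa > 2$, Lemma~\ref{lem:above} with $\varepsilon = 1/2$ gives $\pi_n(h+1) \ge 1-n^{-2}$. This proves Eq.~\eqref{eq:up} for these $h$.

Now let $h_0 \le h < N/\log n$, and put $K := 5\sigma(h)$. Then
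\[
\log^2 n \le K \le 15\,n^{1/3}/\log^2 n.
\]
In particular, $K^2\log^6 n \le h$ and $K^3 = o(n)$. Let $\mathcal E$ be the event that no set $A \subseteq \llb 0,n \rrb$ with $0 \in A$ and $2 \le |A| < K$ divides $S$. There are at most $n^K$ such sets. By Lemma~\ref{lem:criterion}, the event that a given one does not divide $S$ is
\[
\bigvee_{y \in \llb 0,n \rrb}\ \bigvee_{f \colon A \to A}
\Bigl( [\,y \in S\,] \wedge \bigwedge_{a \in A} [\,y-a+f(a) \notin S\,] \Bigr).
\]
Each bracket is a literal or a constant, so this is a DNF of width $K$. Hence Proposition~\ref{prop:adjacent} applies to $\mathcal E$.

An atom with at least $K$ elements has no divisor of the above kind, so $\pi_n(h) \le \PP_h(\mathcal E)$. In the other direction, $\log^2 n \le \sigma(h+1) \le K/5$. Proposition~\ref{prop:small-summand}, with $h+1$ in place of $h$, thus gives $\PP_{h+1}(\mathcal E) \le \pi_n(h+1)+\eta$. Altogether,
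\[
\pi_n(h) \le 2\,\pi_n(h+1) + 10\,n\exp(-\log^3 n).
\]
By Lemma~\ref{lem:lower}, $\pi_n(h) \ge \exp(-O(\log^2 n))$, so the last term is $o(\pi_n(h))$. Therefore
\[
\pi_n(h) \le 3\,\pi_n(h+1).
\]
Since $\binom N{h+1}/\binom Nh \ge (\log n)/2 > 3$, the proof of Eq.~\eqref{eq:up} is complete.

It remains to show that $\beta(h) < \beta(h')$ whenever $h \ge 0$ and $h + C\log n \le h' \le N/2$. For $h \ge h_0$, this follows from Eq.~\eqref{eq:up}. For $h < h_0$, each of the first $\lceil C\log n \rceil$ steps from $h$ towards $h'$ multiplies the binomial coefficient by at least $n^{1/4}$, and the later steps do not decrease it. Thus
\[
\binom N{h'} \ge \exp\bigl(\tfrac14 C\log^2 n\bigr)\binom Nh.
\]
Let $C_1$ be the constant of Lemma~\ref{lem:lower}, and take $C > 4C_1$. Lemmas~\ref{lem:above} and~\ref{lem:lower} give $\pi_n(h') \ge \exp(-C_1\log^2 n)$. Hence $\beta(h') > \binom Nh \ge \beta(h)$, as required.
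\end{proof}

\end{document}
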